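\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{\LARGE \bf Integrability of the Bloch--Iserles System\\
on Every Symplectic Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that the flow $\dot X=[X^2,N]$ on real symmetric matrices is
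Liouville integrable for every skew symmetric matrix $N$ and on every symplectic
leaf of its Lie--Poisson structure. No assumption is made on the rank of $N$, on
the multiplicities of its eigenvalues, or on the leaf. The integrals are explicit
rational functions without poles on the leaf. They can be chosen polynomial if
and only if the pencil $X+\lambda N$ has at most one positive Kronecker minimal
index. On generic leaves one polynomial family suffices, and it follows that the
associated geodesic flow is integrable for every $N$.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{BI}
\dot X=[X^2,N],
\end{equation}
introduced in \cite{BlIs2006}. Here $X$ belongs to the space $\Sym(n)$ of real
symmetric $n\times n$ matrices, and $N\in\mathfrak{so}(n)$ is a fixed matrix of
rank $2p$ and nullity $d=n-2p$. The system is Lie--Poisson for the bracket
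$[Y,Z]_N=YNZ-ZNY$ on $\Sym(n)$, with Hamiltonian $\frac12\tr X^2$. It conserves
the spectral polynomial
\[
\chi(\lambda,z)=\det(z-L(\lambda)),\qquad L(\lambda)=X+\lambda N .
\]
We call a family of functions in involution on a symplectic leaf $\cO$
\emph{complete} if it contains $\frac12\dim\cO$ functions that are independent on
a dense open subset of $\cO$. Liouville integrability on $\cO$ means that there is
a complete family of first integrals.

\cite{BlIsMaRa2006} established integrability on the generic leaves when $N$ has
distinct eigenvalues, which forces $d\le1$. Under the same hypothesis
\cite{LiTo2006} obtained integrability on coadjoint orbits of a loop group. The
later paper \cite{BlBrIsMaRa2009} showed that for invertible $N$ the system is
equivalent to one of the type studied in \cite{MiFo1978}. Its algebraic
integrability is the subject of \cite{BrRa2015}, and the underlying Lie group for
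general $N$ is described in \cite{GaTr2012}.

For invertible $N$, further cases are therefore within reach of the general
theory of argument shifts. The criterion of \cite{Bolsinov1991} applies to
singular shifts on generic orbits, and \cite{PaYa2019} prove that every regular
shift is complete on each regular or semisimple orbit. The analogous problem for
a rigid body with repeated moments of inertia is treated in \cite{DrGaJo2009}.
For $d\ge2$ we know of no earlier integrability theorem for \eqref{BI} in
arbitrary dimension, even on generic leaves.

We show below that all the hypotheses can be dropped:
\emph{the system \eqref{BI} is Liouville integrable for every $N$ on every
symplectic leaf} (Theorem \ref{main}). The coefficients of $\chi$ are in general
too few, and we supplement them in two ways. The expansion of $L$ at
$\lambda=\infty$ yields the momentum map of a compact symmetry group that depends
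on the leaf. To it we apply the Gelfand--Tsetlin construction of
\cite{Thimm1981} and \cite{GuSt1983}. If $\det L\equiv0$, the polynomial kernel
of $L$ yields further integrals, in the form of Gram determinants. These are
rational functions, and this cannot be avoided:
\emph{a complete family of polynomial integrals exists if and only if $L$ has at
most one positive minimal index} (Theorem \ref{sharp}). In particular, polynomial
integrals suffice on all leaves exactly when $p\le1$ or $d\le1$.

We obtain independence by proving that the common level sets of the integrals are
isotropic. The symplectic form on a level set is written as a sum of residues,
and these are shown to vanish one at a time. The idea of deducing isotropy from a
Bruhat decomposition comes from the theory of Springer fibers; see
\cite{KaLu1988} and \cite{Ginzburg2001}. We also use the interpretation of
residues as traces due to \cite{Tate1968}.

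The paper is organized as follows. Section \ref{Poisson} describes the leaves and
constructs the Gram determinants. Section \ref{Infinity} constructs the momentum
map, and Section \ref{Involution} proves involution. Section \ref{Residues}
contains two local lemmas, from which independence and the main theorem are
derived in Section \ref{Independence}. Section \ref{Polynomial} determines when
the integrals can be polynomial, and Section \ref{Conclusion} lists some remaining
questions.

\section{The Poisson Structure and the Kernel of the Lax Matrix}\label{Poisson}

We use the conventions of \cite{BlIsMaRa2006}. The Lie--Poisson bracket is
$\{f,g\}_N=\tr(\nabla f\,B_X(\nabla g))$, where
\begin{equation}\label{tensor}
B_X(Y)=XYN-NYX=LYN-NYL,\qquad Y\in\Sym(n).
\end{equation}
The frozen bracket is the one with tensor $B_I$. The leaves of
$\{\cdot,\cdot\}_N$ are the orbits of the action $X\mapsto h^TXh$ of the group
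generated by the matrices $\exp(YN)$. This is the connected algebraic group
\[
\Gamma=\{h\in \mathrm{GL}(n,\R)\mid h^TNh=N,\ h|_{\ker N}=\mathrm{id}\}.
\]
Thus each leaf is a connected analytic submanifold, and $L$ changes along it by
the congruence $L\mapsto h^TLh$.

From now on we fix a leaf $\cO$. Its symplectic form $\omega$, and the Hamiltonian
vector field $v_f$ of a function $f$ on $\cO$, are characterized by
\begin{equation}\label{omega}
\omega(v,B_X(Y))=-\tr(Yv),\qquad df(B_X(Y))=-\tr(Yv_f).
\end{equation}
For a rational matrix function with real coefficients put
$A^*(\lambda)=A(-\lambda)^T$. On the imaginary axis this is the Hermitian adjoint.
Note that $L^*=L$.

\paragraph{Minimal bases.}
Let $r$ be the corank of $L$ over $\R(\lambda)$; it may be zero. The Kronecker
canonical form (\cite{Gantmacher1959}, Chapter XII) provides real polynomial
solutions $\psi_j=\sum_i\psi_{j,i}\lambda^i$, $j=1,\dots,r$, of $L\psi=0$. Their
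degrees $\epsilon_1\le\dots\le\epsilon_r$ are the \emph{minimal indices} of $L$,
and they have the following properties.
\begin{itemize}
\item[(K1)] The vectors $\psi_j(\lambda)$ are linearly independent for each
$\lambda\in\C$. So are their leading coefficients $e_j$, which lie in $\ker N$.
\item[(K2)] Every polynomial solution of degree less than $\epsilon_j$ is a
polynomial combination of $\psi_1,\dots,\psi_{j-1}$.
\item[(K3)] The vectors $N\psi_{j,i}$, $1\le j\le r$, $0\le i<\epsilon_j$, are
linearly independent.
\end{itemize}
Choose such solutions at one point $X_0\in\cO$. After a triangular change of basis
we may assume that the $e_j$ are orthonormal.

A \emph{normalized basis} at $X\in\cO$ is a matrix $\Psi=(\psi_1,\dots,\psi_r)$ of
real polynomial solutions with these same degrees $\epsilon_j$ and leading
coefficients $e_j$. If $\Psi_0$ is normalized at $X_0$, then $h^{-1}\Psi_0$ is
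normalized at $h^TX_0h$. By (K2), two normalized bases at the same point differ by
an upper unitriangular polynomial matrix. Writing
$\Psi_k=(\psi_1,\dots,\psi_k)$, we see that
\begin{equation}\label{gram}
g_k(\lambda)=\det(\Psi_k^*\Psi_k),\qquad
\Pi_k(\lambda)=\Psi_k(\Psi_k^*\Psi_k)^{-1}\Psi_k^*
\end{equation}
depend only on $X$. We set $g_0=1$ and $\Pi_0=0$.

The polynomial $g_k$ is even, has degree $2(\epsilon_1+\dots+\epsilon_k)$ and
leading coefficient $\pm1$, and is positive on the imaginary axis. The $\Pi_k$ are
nested idempotents with $L\Pi_k=\Pi_kL=0$. They are holomorphic at infinity, where
$\Pi_k=\sum_{j\le k}e_je_j^T$.

To differentiate \eqref{gram} along a tangent vector $\delta X$, one may use any
real polynomials $\delta\psi_j$ with
\begin{equation}\label{linearized}
L\,\delta\psi_j+\delta X\,\psi_j=0,\qquad \deg\delta\psi_j<\epsilon_j .
\end{equation}
Indeed, by (K2) two choices differ by an infinitesimal change of normalized basis.

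\begin{lemma}\label{gramlemma}
The coefficients of $g_k$ are rational functions of $X$ without poles on $\cO$.
Along $\delta X=B_X(Y)$ we have
\begin{equation}\label{dg}
\delta\log g_k=\tr\big(\Pi_k(NY-YN)\big).
\end{equation}
Moreover, $g_r$ is constant on each level set of $\chi$ in $\cO$.
\end{lemma}

\begin{proof}
The lower coefficients of $\psi_j$ solve a linear system which is affine in $X$
and has constant rank on $\cO$. On matrices of constant rank the Moore--Penrose
inverse is rational and has no poles. Hence the solution of least norm gives a
normalized basis that is rational without poles on $\cO$.

Formula \eqref{dg} follows by taking $\delta\Psi=-YN\Psi$.

Let $\chi_r(\lambda)$ be the coefficient of $z^r$ in $\chi$. For all but finitely
many imaginary $\lambda$ it is, up to sign, the product of the nonzero eigenvalues
of the Hermitian matrix $L$. If $L^+$ is the Moore--Penrose inverse, then
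\[
\delta\log\chi_r=\tr(L^+\delta L)=\tr\big((1-\Pi_r)(YN-NY)\big)=\delta\log g_r .
\]
So $\chi_r/g_r$ is constant on $\cO$.
\end{proof}

\paragraph{General position.}
The finite set $Z\subset\C$ on which $L(\lambda)$ has corank greater than $r$ is
the same for all $X\in\cO$. We say that $X$ is in \emph{general position} if
$g_{k-1}$ and $g_k$ are coprime for $k=1,\dots,r$ and $g_r$ has no zero in $Z$.

\begin{lemma}\label{general}
The points in general position form a dense open subset of $\cO$.
\end{lemma}

\begin{proof}
The condition is the nonvanishing of a product of resultants, so by analyticity it
is enough to find one such point.

Let $\cV$ be the span of all the coefficients of $\Psi_0$. By (K1) and (K3),
$\dim\cV=r+\sum\epsilon_j$. Both $L(\lambda)$ and $L(-\mu)$ give zero when placed
between $\psi_i(\mu)^T$ and $\psi_j(\lambda)$. Hence
$(\lambda+\mu)\psi_i(\mu)^TN\psi_j(\lambda)=0$, that is, $N\cV\perp\cV$.

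Let $T$ be any linear map $N\cV\to\cV$, extended by zero on $(N\cV)^\perp$. Then
$Y=T+T^T$ is symmetric and $YN=TN$ on $\cV$. By (K3), the vectors $YN\psi_{j,i}$
with $i<\epsilon_j$ can be prescribed arbitrarily in $\cV$. Let $\mathcal P$ be the
affine space of all $r$-tuples of $\cV$-valued polynomials with degrees
$\epsilon_j$ and leading coefficients $e_j$. By the inverse function theorem, the
normalized bases $e^{-YN}\Psi_0$ fill a neighborhood of $\Psi_0$ in $\mathcal P$.
The product of resultants is a polynomial on $\mathcal P$, so it remains to find
one point of $\mathcal P$ where it is not zero.

Take $\psi_j=e_j$ if $\epsilon_j=0$, and $\psi_j=\lambda^{\epsilon_j}e_j+w_j$
otherwise. Choose the constant vectors $w_j\in\cV$ orthogonal to $e_1,\dots,e_r$,
with a tridiagonal Gram matrix having a large number $\kappa$ on the diagonal and
$1$ next to it. Then $g_k=1$ if $\epsilon_k=0$, and
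\[
g_k=\big((-\lambda^2)^{\epsilon_k}+\kappa\big)g_{k-1}-g_{k-2}
\quad\text{if } \epsilon_{k-1}>0 .
\]
So consecutive $g_k$ are coprime. Since $g_r$ is monic in $\kappa$, it has no zero
in $Z$ for large $\kappa$.
\end{proof}

\section{The Lax Matrix at Infinity}\label{Infinity}

Put $t=1/\lambda$. For $t=i\tau$ with $\tau$ real, the matrix $-itL=-iN+\tau X$ is
Hermitian. By Rellich's theorem (\cite{Kato1976}, Chapter II, Theorem 6.1), the
eigenvalues and eigenprojections of such a family are holomorphic at $\tau=0$.
Hence
\begin{equation}\label{rellich}
L=\sum_jz_j(t)E_j(t),\qquad
z_j(t)=c_jt^{k_j}(1+\gamma_jt+\cdots),\quad c_j\ne0,\quad k_j\ge-1 .
\end{equation}
Here the $z_j$ are the distinct nonzero roots of $\chi$, and the $E_j$ are
holomorphic at $t=0$ with $\sum_jE_j=1-\Pi_r$. For imaginary $t$ the $z_j$ are real
and the $E_j$ are mutually orthogonal Hermitian projections. In particular
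$c_j\in i^{k_j}\R$ and $\gamma_j\in i\R$. Complex conjugation of the coefficients
permutes the pairs $(z_j,E_j)$.

For each pair $\alpha=(k,c)$ that occurs among the $(k_j,c_j)$, define
\[
E_\alpha(t)=\sum_{(k_j,c_j)=\alpha}E_j(t),\qquad Q_\alpha=E_\alpha(0),\qquad
m_\alpha=\operatorname{rank}Q_\alpha .
\]

\begin{lemma}\label{constant}
The pairs $\alpha$ and the projections $Q_\alpha$ are constant on $\cO$.
\end{lemma}

\begin{proof}
For $k=-1$ this follows from $N=\sum_cc\,Q_{-1,c}$.

Let $k\ge0$, and consider the holomorphic germs $\psi(t)\in\C^n$ with
$L\psi=O(t^k)$. This condition says that $E_j\psi=O(t^{k-k_j})$ whenever $k_j<k$.
The values $\psi(0)$ therefore fill the subspace
$F_k=\bigcap_{k_j<k}\ker E_j(0)$ of $\ker N\otimes\C$. For two such germs, as
$t\to0$ along the imaginary axis,
\[
t^{-k}\langle\phi,L\psi\rangle
=\sum_jt^{-k}z_j\langle E_j\phi,E_j\psi\rangle
\longrightarrow\Big\langle\phi(0),\sum_cc\,Q_{k,c}\,\psi(0)\Big\rangle ,
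\]
where $\langle\cdot,\cdot\rangle$ is the Hermitian product.

Replace $X$ by $h^TXh$ and $\phi,\psi$ by $h^{-1}\phi,h^{-1}\psi$, with
$h\in\Gamma$. Neither the left side nor the values at $t=0$ change. So $F_k$ and
the operator $\sum_cc\,Q_{k,c}$ are constant on $\cO$, and so are the nonzero
eigenvalues of this operator and their eigenprojections.
\end{proof}

\paragraph{The momentum map.}
Define
\[
\fh=\Big\{\eta\in\mathfrak{so}(n)\ \Big|\ \eta=\sum_\alpha Q_\alpha\eta Q_\alpha\Big\},
\qquad J(X)=\sum_j\gamma_jE_j(0)\in\fh .
\]
The elements of $\fh$ commute with $N$ and annihilate $e_1,\dots,e_r$. The Lie
algebra $\fh$ has a summand $\mathfrak{so}(m_\alpha)$ for each $\alpha$ with $k$
even, and a summand $\mathfrak u(m_\alpha)$ for each conjugate pair $(k,\pm c)$
with $k$ odd.

\begin{proposition}\label{momentum}
The entries of $J$ are restrictions to $\cO$ of polynomials in $X$. For
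$\eta\in\fh$, the Hamiltonian vector field of $\tr(\eta J)$ is $[X,\eta]$.
\end{proposition}

\begin{proof}
Fix $\alpha=(k,c)$ and put $J_\alpha=Q_\alpha JQ_\alpha$. For small $t$,
\[
E_\alpha(t)=\frac1{2\pi i}\oint(w-t^{-k}L)^{-1}\,dw ,
\]
where the integral is over a small circle around $c$. By \eqref{rellich} and Lemma
\ref{constant}, the term of lowest order in $t$ of $\det(w-t^{-k}L)$ is the same
for all $X\in\cO$, and it does not vanish on this circle. By Cramer's rule, every
Taylor coefficient of $E_\alpha$ is therefore a polynomial in $X$ on $\cO$. The
same holds for $J_\alpha$, because
\[
D:=(L-ct^k)E_\alpha=ct^{k+1}J_\alpha+O(t^{k+2}).
\]

Now let $\delta X=B_X(Y)$. Substituting $N=t(L-X)$ in \eqref{tensor} gives
$\delta L=t(XYL-LYX)$. Since $E_\alpha\,\delta E_\alpha\,E_\alpha=0$ and
$LE_\alpha=ct^k(Q_\alpha+O(t))$, we obtain
\[
E_\alpha\,\delta D\,E_\alpha=E_\alpha\,\delta L\,E_\alpha
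=ct^{k+1}Q_\alpha[X,Y]Q_\alpha+O(t^{k+2}).
\]
Hence $\delta J_\alpha=Q_\alpha[X,Y]Q_\alpha$, and
$\delta\tr(\eta J)=\tr(\eta[X,Y])=-\tr(Y[X,\eta])$. The claim follows from
\eqref{omega}.
\end{proof}

In particular $[X,\eta]$ is tangent to $\cO$. Its flow
$X\mapsto e^{-s\eta}Xe^{s\eta}$ conjugates $L$, and hence also $J$. It carries a
normalized basis $\Psi$ to the normalized basis $e^{-s\eta}\Psi$. Therefore it
preserves $\chi$ and all the $g_k$.

\paragraph{The integrals.}
Fix an orthonormal basis of each space $\im Q_\alpha$. Take it real if $k$ is even,
and take conjugate bases for conjugate pairs. Then $J_\alpha$ becomes a matrix in
$\mathfrak{so}(m_\alpha)$ or $\mathfrak u(m_\alpha)$. Let $J_\alpha^{(l)}$ be its
upper left $l\times l$ corner. We denote by $\cF_\cO$ the set of all coefficients
of the real polynomials
\begin{equation}\label{family}
\chi(\lambda,z),\qquad
\det\big(z-iJ_\alpha^{(l)}\big)\quad(1\le l<m_\alpha),\qquad
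g_k(\lambda)\quad(1\le k<r).
\end{equation}

\section{Involution}\label{Involution}

\begin{proposition}\label{involution}
The functions in $\cF_\cO$ are in involution and are first integrals of
\eqref{BI}.
\end{proposition}

\begin{proof}
A conjugation invariant function of $J_\alpha^{(l)}$ has Hamiltonian vector field
$[X,\eta]$, where $\eta=\eta(X)$ lies in the corresponding corner of $\fh$ and
commutes with $J_\alpha^{(l)}$. This field preserves $\chi$, the $g_k$, the matrix
$J_\alpha^{(l)}$ with all its corners, and the components of $J$ in the other
summands of $\fh$. So the second group of functions in \eqref{family} commutes with
all of $\cF_\cO$.

Let $\mu$ be real. By \eqref{tensor} and \eqref{dg}, the Hamiltonian vector fields
of $\tr L(\mu)^k$ and of $\log|g_k(\mu)|$ are constant multiples of
\begin{equation}\label{field}
\delta X=[A(\mu)+A(-\mu),N],
\end{equation}
with $A=L^k$ and $A=\Pi_k$ respectively. In the second case we assume
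$g_k(\mu)\neq0$. Since $A$ commutes with $L$, equation \eqref{field} has the Lax
form
\begin{equation}\label{lax}
\delta L(\lambda)=[\xi(\lambda),L(\lambda)],\qquad
\xi(\lambda)=\frac{A(\mu)}{\lambda-\mu}+\frac{A(-\mu)}{\lambda+\mu}
=-\xi^*(\lambda).
\end{equation}
Hence these fields preserve $\chi$.

Now take $A=\Pi_k$ and put
$\rho(\lambda)=(\lambda-\mu)^{-1}+(\lambda+\mu)^{-1}$, so that $\rho^*=-\rho$. For
$j\le k$ we have $\Pi_k\psi_j=\psi_j$. Therefore
$\delta\psi_j=(\xi-\rho)\psi_j$ is a polynomial, and it satisfies
\eqref{linearized}. Since $(\xi-\rho)^*=-(\xi-\rho)$, we get
$\delta(\Psi_k^*\Psi_k)=0$. So $\delta g_l=0$ for all $l\le k$. This proves
involution.

Finally, the Hamiltonian $\frac12\tr X^2$ is a polynomial in the coefficients of
$\chi$.
\end{proof}

\section{Two Residue Lemmas}\label{Residues}

Let $\K$ be the field of fractions of the ring of complex valued real analytic
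functions on a disc in $\R^2$, and let $\delta_1,\delta_2$ be the two partial
derivatives. Their common field of constants is $\C$. They act coefficientwise on
the field $\K((x))$ of formal Laurent series. A series or a matrix is called
\emph{regular} if its entries lie in $\K[[x]]$.

\begin{lemma}\label{additive}
Let $M$ be a regular $m\times m$ matrix with $\delta_iM=[\xi_i,M]$ for $i=1,2$,
where the $\xi_i$ have entries in $\K((x))$. Then
$\Omega=\tr(M[\xi_1,\xi_2])$ is regular. If, in addition, $M(0)$ is upper
triangular with entries in $\C$, then $\Omega(0)=0$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $M$ is annihilated by the $\delta_i$. Each of its
monic irreducible factors $q$ over $\K((x))$ then divides $\delta_iq$, which has
lower degree. So $\delta_iq=0$. By Gauss's lemma $q$ is regular, and hence its
coefficients lie in $\C[[x]]$.

The rational canonical form now gives $M=uM_0u^{-1}$, where
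$u\in\mathrm{GL}_m(\K((x)))$ and $M_0$ has entries in $\C[[x]]$. We may assume that
$M_0(0)$ is upper triangular. Adding to $\xi_i$ a matrix that commutes with $M$
does not change $\Omega$, so we may take $\xi_i=\delta_iu\,u^{-1}$. Then
\[
\Omega=\delta_2\theta_1-\delta_1\theta_2,\qquad
\theta_i=\tr(M_0u^{-1}\delta_iu).
\]

By the Iwahori--Bruhat decomposition (\cite{IwMa1965}), $u=u_1wu_2$. Here
$u_1,u_2\in\mathrm{GL}_m(\K[[x]])$ are upper triangular at $x=0$, and $w$ is a
monomial matrix whose nonzero entries are powers of $x$. Since $\delta_iw=0$,
\[
\theta_i=\tr(M\,\delta_iu_1\,u_1^{-1})+\tr(M_0\,u_2^{-1}\delta_iu_2),
\]
which is regular.

Under the additional hypothesis, all the matrices in this formula are upper
triangular at $x=0$. Thus $\theta_i(0)=\sum_\nu a_\nu\,\delta_if_\nu/f_\nu$, where
the $a_\nu\in\C$ are the diagonal entries of $M(0)$ and $M_0(0)$, and the
$f_\nu\in\K$ are those of $u_1(0)$ and $u_2(0)$. It follows that $\Omega(0)=0$.
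\end{proof}

The second lemma is a multiplicative version of the first. In the nilpotent case
we prove it by exchanging the roles of the parameter and the eigenvalue.

\begin{lemma}\label{multiplicative}
Let $L$ be a regular $m\times m$ matrix with $\det L\ne0$ in $\K[[x]]$, and suppose
that $L(0)$ is invertible or nilpotent. Assume that
\[
\delta_iL=[\xi_i,L]=La_i-b_iL,\qquad i=1,2,
\]
where $a_i,b_i$ are regular and the $\xi_i$ have entries in $\K((x))$. Then
\[
\varphi:=\res_{x=0}\tr\big(\xi_1(a_2-b_2)\big)\,dx=0 .
\]
\end{lemma}

\begin{proof}
If $a,b$ are regular and $La=bL$, then
\[
\tr(\xi_1(a-b))=-\tr(aL^{-1}[\xi_1,L])=\tr(bb_1)-\tr(aa_1)
\]
is regular. So $\varphi$ does not depend on the choice of the pair $(a_2,b_2)$.

\smallskip
\emph{The invertible case.} Take $a_2=L^{-1}\delta_2L$ and $b_2=0$. The
characteristic polynomial of $L$ has coefficients in $\C[[x]]$. By the
Cayley--Hamilton theorem, $L^{-1}=F'(L)$ for some polynomial $F$ over $\C[[x]]$. We
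have $\delta_2F(L)-F'(L)\delta_2L=[L,T]$ with $T$ regular, and
$\tr(\xi_1[L,T])=\tr(\delta_1L\,T)$ is regular. Therefore $\varphi$ is the residue
of
\[
\tr(\xi_1\,\delta_2F(L))=\tr(F(L)[\xi_1,\xi_2]).
\]
This residue is zero by Lemma \ref{additive}.

\smallskip
\emph{The nilpotent case.} Let $\Lambda=\K[[x]]^m$ and $V=\K((x))^m$, and write $z$
for the operator $L$ on $V$. Let $k$ be the order of $\det L$. Then
$z^m\Lambda\subset x\Lambda$, $x^k\Lambda\subset z\Lambda$, and
$\dim_\K\Lambda/z\Lambda=k$. So $\Lambda$ is a free $\K[[z]]$-module of rank $k$,
and $V=\Lambda[z^{-1}]$.

Choose a $\K[[z]]$-basis of $\Lambda$ in which multiplication by $x$ has a matrix
$M(z)$ with $M(0)$ in nilpotent Jordan form. Let $\delta_i$ act on $V$
coefficientwise in the standard basis, and let $\partial_i$ be the same derivation
acting coefficientwise in the new basis. Both operators preserve $\Lambda$.

The operator $\delta_i-\xi_i$ commutes with $x$ and with $z$. Hence
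\[
\xi_i'=\partial_i-\delta_i+\xi_i
\]
is $\K$-linear, continuous, and commutes with $z$. So it is $\K((z))$-linear, and
it satisfies $\partial_iM=[\xi_i',M]$. Write $\partial_2M=zW'$, where $W'$ is
regular in $z$. Since $\tr(M[\xi_1',\xi_2'])=z\tr(\xi_1'W')$, Lemma \ref{additive}
gives
\begin{equation}\label{phiprime}
\varphi':=\res_{z=0}\tr(\xi_1'W')\,dz=0 .
\end{equation}
We shall show that $\varphi=-\varphi'$.

Let $b$ be the regular matrix in $x$ that agrees with $\partial_2$ on the standard
basis vectors, and put $\nabla=\delta_2+b$. The operator $\nabla-\partial_2$
induces a $\K$-linear map $\Lambda\to\Lambda/z\Lambda$. This map commutes with $x$,
because $[\partial_2,x]=zW'$, and it kills the standard basis. So it is zero, and
$\nabla=\partial_2+zf$ for a $\K$-linear map $f:\Lambda\to\Lambda$. Taking
commutators with $x$ and with $z$, we find
\[
W'=[x,f],\qquad \delta_2L+[b,L]=LW,\quad\text{where } W=[f,z].
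\]
The second identity shows that $W$ is $\K[[x]]$-linear. It also shows that we may
take $(a_2,b_2)=(W+b,b)$. Thus $\varphi=\res\tr(\xi_1W)\,dx$.

Choose a $\K$-linear section $\sigma:V/\Lambda\to V$. Then
$\sigma_x=x\sigma-\sigma x$ and $\sigma_z=z\sigma-\sigma z$ map $V/\Lambda$ to
$\Lambda$, and
\begin{equation}\label{cocycle}
z\sigma_x-\sigma_xz=x\sigma_z-\sigma_zx .
\end{equation}
A $\K[[x]]$-linear map $A:\Lambda\to V$ induces a map
$\bar A:\Lambda\to V/\Lambda$ of finite rank over $\K$, and
\[
\res\tr A\,dx=\Tr(\bar A\sigma_x),
\]
where $\Tr$ is the trace of a finite rank operator. Indeed, the right side is
independent of $\sigma$ because $\bar A$ commutes with $x$, and the equality is
immediate when $\sigma$ takes polar parts. The same formula holds with $z$ in place
of $x$.

Since $\xi_1'-\xi_1$ preserves $\Lambda$, the operators $\xi_1$ and $\xi_1'$ induce
the same finite rank map $y:\Lambda\to V/\Lambda$. This map commutes with both $x$
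and $z$. Hence
\begin{align*}
\varphi&=\Tr(y[f,z]\sigma_x)=\Tr\big(yf(z\sigma_x-\sigma_xz)\big),\\
\varphi'&=\Tr(y[x,f]\sigma_z)=\Tr\big(yf(\sigma_zx-x\sigma_z)\big).
\end{align*}
By \eqref{cocycle} and \eqref{phiprime}, $\varphi=-\varphi'=0$.
\end{proof}

\section{Independence}\label{Independence}

We first compute the symplectic form on a level set of $\chi$ and the $g_k$.

\begin{proposition}\label{key}
Let $X(s_1,s_2)$ be an analytic map from a disc to the set of points of $\cO$ in
general position. Suppose that $\chi$ and $g_1,\dots,g_r$ are constant along it.
Then there are $\eta_1,\eta_2\in\fh$, depending on $(s_1,s_2)$, such that
$\delta_iJ=[\eta_i,J]$ and
\begin{equation}\label{formula}
\omega(\delta_1X,\delta_2X)=-\tr(J[\eta_1,\eta_2]).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a sum of residues.} The roots $z_j$ do not depend on $s=(s_1,s_2)$.
By Lagrange interpolation, $E_j$ is a polynomial in $L$ whose coefficients do not
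depend on $s$. Put $\pi_k=\Pi_k-\Pi_{k-1}$ and
\[
\xi_i=\sum_j\delta_iE_j\,E_j+\sum_{k=1}^r\delta_i\pi_k\,\pi_k .
\]
The $E_j$ and $\pi_k$ form a complete system of mutually orthogonal idempotents.
Hence $\delta_iE_j=[\xi_i,E_j]$ and $\delta_i\pi_k=[\xi_i,\pi_k]$, and so
$\delta_iL=[\xi_i,L]$.

The first sum is symmetric in the roots $z_j$, and $g_k\Pi_k$ is a polynomial in
$\lambda$. So $\xi_i$ is rational in $\lambda$ over $\K$, with a denominator in
$\C[\lambda]$. By Section \ref{Infinity} it has no pole at infinity:
\[
\xi_i=\eta_i+\lambda^{-1}\zeta_i+O(\lambda^{-2}),\qquad
\zeta_i=\sum_{\lambda_0\in\C}\res_{\lambda_0}\xi_i\,d\lambda .
\]
The $\pi_k$ are constant at infinity, so $\eta_i=\sum_j\delta_iE_j(0)E_j(0)$. This
matrix is real and skew symmetric, and it annihilates the $e_k$. It commutes with
the $Q_\alpha$ because they are constant. Thus $\eta_i\in\fh$. Since the $\gamma_j$
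are constant, $\delta_iJ=[\eta_i,J]$.

The constant term of $\delta_1L=[\xi_1,L]$ at infinity is
$\delta_1X=[\eta_1,X]+[\zeta_1,N]$. Choose $Y_i$ analytic in $s$ with
$\delta_iX=B_X(Y_i)$, which is possible because $B_X$ has constant rank on $\cO$.
Put $a_i=Y_iN$ and $b_i=NY_i$, so that $\delta_iL=La_i-b_iL$. By \eqref{omega} and
Proposition \ref{momentum},
\begin{equation}\label{sum}
\omega(\delta_1X,\delta_2X)=-\tr(\eta_1\,\delta_2J)
+\sum_{\lambda_0\in\C}\res_{\lambda_0}\tr\big(\xi_1(a_2-b_2)\big)\,d\lambda .
\end{equation}
The first term is the right side of \eqref{formula}. It remains to show that each
residue is zero.

\smallskip
\emph{Step 2: splitting into blocks.} Fix $\lambda_0$ and put
$x=\lambda-\lambda_0$. Let $\mathcal A$ be the commutative algebra spanned over
$\K((x))$ by the powers of $L$ and the $\Pi_k$. We claim that
\begin{equation}\label{vanish}
\tr\big(A(a_2-b_2)\big)=0\qquad\text{for all }A\in\mathcal A .
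\end{equation}
For $A=1$ this is clear. For $A=L^j$ with $j\ge1$ the trace equals
$\frac1j\delta_2\tr L^j=0$. For $A=\Pi_k$ it equals $-\delta_2\log g_k=0$, by
\eqref{dg}.

By Hensel's lemma there is an idempotent $P$, which is a polynomial in $L$ over
$\C[[x]]$, such that $L(\lambda_0)$ is nilpotent on the image of $P(\lambda_0)$ and
invertible on its kernel. We have $P\Pi_r=\Pi_r$. Let
$0=\nu_0<\nu_1<\dots<\nu_l$ be the indices $k\le r$ with $g_k(\lambda_0)\ne0$. By
general position, $\nu_i-\nu_{i-1}\le2$ and $\nu_l\ge r-1$. The matrices
\begin{equation}\label{blocks}
1-P,\qquad P-\Pi_{\nu_l},\qquad \Pi_{\nu_i}-\Pi_{\nu_{i-1}}\quad(1\le i\le l)
\end{equation}
form a complete system of orthogonal regular idempotents in $\mathcal A$. The
derivative $\delta_i$ of each of them is its commutator with $\xi_i$.

Choose $u\in\mathrm{GL}_n(\K[[x]])$ that conjugates them to constant diagonal
matrices. Conjugate all our matrices by $u$. Then add $\delta_iu\,u^{-1}$ to
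$\xi_i$, and subtract it from $a_i$ and from $b_i$. This preserves the equations
$\delta_iL=[\xi_i,L]=La_i-b_iL$ and $\delta_i\Pi_k=[\xi_i,\Pi_k]$, the identity
\eqref{vanish}, and the residue in \eqref{sum}. Now $L$ and the $\xi_i$ are block
diagonal, so the residue is a sum over the blocks \eqref{blocks}.

\smallskip
\emph{Step 3: each block contributes zero.} Lemma \ref{multiplicative} applies to
the block $1-P$. If $\nu_l=r$, it also applies to the block $P-\Pi_r$, on which $L$
is injective.

On each remaining block we find a regular $A\in\mathcal A$ such that
$\delta_1A=[\xi_1,A]$ and such that $A$ has a cyclic vector at $x=0$.
\begin{itemize}
\item On a block of size one, take the identity.
\item On a block $\Pi_{k+1}-\Pi_{k-1}$ of size two, take $A=x^e\pi_k$, with $e$ the
least integer for which this is regular. At $x=0$ this is a nonzero singular
$2\times2$ matrix, so it has a cyclic vector.
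\item If $\nu_l=r-1$, take $A=L$ on the block $P-\Pi_{r-1}$. In this case
$g_r(\lambda_0)=0$, so $\lambda_0\notin Z$ and $L(\lambda_0)$ has corank $r$. On
this block it is therefore nilpotent with a one dimensional kernel, and it has a
cyclic vector.
\end{itemize}
Let $v$ be such a vector. The vectors $A^jv$ span the regular vectors of the block
over $\K[[x]]$. Choose a polynomial $q$ over $\K((x))$ with $\xi_1v=q(A)v$. Then
\[
(\xi_1-q(A))A^jv=[\xi_1,A^j]v=\delta_1(A^j)v
\]
is regular for every $j$. So on this block $\xi_1$ is the sum of a regular matrix
and an element of $\mathcal A$. The residue vanishes by \eqref{vanish}.
\end{proof}

The right side of \eqref{formula} is the orbit symplectic form of $\fh$, up to
sign. It does not depend on the choice of $\eta_i$ with $\delta_iJ=[\eta_i,J]$. The
next lemma is the well known isotropy of Gelfand--Tsetlin fibers, and we include
the short proof.

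\begin{lemma}\label{GT}
Let $K(s_1,s_2)$ be a smooth family in $\mathfrak u(m)$ or $\mathfrak{so}(m)$ such
that all the upper left corners of $K$, including $K$ itself, have constant
spectrum. If $\delta_iK=[\eta_i,K]$, then $\tr(K[\eta_1,\eta_2])=0$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. For $m>1$ write
$K=\left[\begin{smallmatrix}K'&v\\-\bar v^T&c\end{smallmatrix}\right]$. Then
\[
\frac{\det(w-K)}{\det(w-K')}=w-c+\bar v^T(w-K')^{-1}v .
\]
So $c$ is constant, and so is the length of the component of $v$ in each eigenspace
of $K'$. The family therefore lies in one orbit of $\mathrm U(m-1)$, respectively
$\mathrm O(m-1)$, and we may choose the $\eta_i$ in the Lie algebra of this group.
Then $\delta_iK'=[\eta_i,K']$ and
$\tr(K[\eta_1,\eta_2])=\tr(K'[\eta_1,\eta_2])$. The result follows by induction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
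Let $N\in\mathfrak{so}(n)$ be arbitrary, and let $\cO$ be any symplectic leaf of
$(\Sym(n),\{\cdot,\cdot\}_N)$. Then the system \eqref{BI} is Liouville integrable
on $\cO$. The family $\cF_\cO$ defined by \eqref{family} is a complete family of
first integrals in involution, and its members are rational functions without poles
on $\cO$.
\end{theorem}

\begin{proof}
By Lemma \ref{gramlemma} and Propositions \ref{momentum} and \ref{involution}, only
completeness remains to be proved. Let $\nu$ be the maximal rank of the
differentials of $\cF_\cO$. Involution gives $\nu\le\frac12\dim\cO$.

By analyticity and Lemma \ref{general}, the points in general position at which the
rank is $\nu$ form a dense open set. In this set, a connected component $\Sigma$ of
a common level set is an analytic submanifold of codimension $\nu$. Since $\chi$ is
constant on $\Sigma$, so are $g_r$ and the $\gamma_j$, and hence the spectrum of
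each $J_\alpha$. Proposition \ref{key} and Lemma \ref{GT} therefore apply to every
analytic disc in $\Sigma$, and they show that $\Sigma$ is isotropic. Thus
$\dim\cO-\nu\le\frac12\dim\cO$.
\end{proof}

\paragraph{Generic leaves.}
Let $\pm iv_1,\dots,\pm iv_q$ be the distinct nonzero eigenvalues of $N$, and let
$m_a$ be the multiplicity of $iv_a$. Let $X_a$ be the Hermitian $m_a\times m_a$
matrix obtained by compressing $X$ to the $iv_a$-eigenspace of $N$, written in a
fixed orthonormal basis. Let $X_{\ker}$ be the compression of $X$ to $\ker N$; its
entries are Casimir functions. Denote by $\cF$ the set of coefficients of $\chi$
and of $\det(z-X_a^{(l)})$ for $1\le l<m_a$. This family consists of polynomials
and does not depend on a leaf.

\begin{corollary}\label{generic}
The family $\cF$ is in involution for both the Lie--Poisson and the frozen bracket.
It is complete on every leaf on which $X_{\ker}$ has simple spectrum, and hence on
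every leaf if $d\le1$. On a generic leaf, exactly
\[
p(p+d)-\tfrac12\sum_am_a(m_a-1)
\]
of the coefficients of $\chi$ are independent.
\end{corollary}

In particular, if the nonzero eigenvalues of $N$ are simple, the coefficients of
$\chi$ alone are complete on generic leaves, whatever the nullity.

\begin{proof}
The proof of Lemma \ref{constant} with $k=0$ gives $X_{\ker}=\sum_cc\,Q_{0,c}$.
Suppose that this matrix has simple spectrum. Its kernel contains the $e_j$ and the
spaces $\im Q_{k,c}$ with $k\ge1$. So $r\le1$, and $m_\alpha=1$ whenever $k\ge0$.
For $\alpha=(-1,c)$, multiply the identity $(L-c/t)E_\alpha=cJ_\alpha+O(t)$ on the
left by $Q_\alpha$. This gives $J_\alpha=c^{-1}Q_\alpha XQ_\alpha$. Hence $\cF$ and
$\cF_\cO$ generate the same algebra on $\cO$, and Theorem \ref{main} applies.

These leaves fill a dense set, so $\cF$ is in involution on all of $\Sym(n)$. The
algebra generated by $\cF$ is invariant under $X\mapsto X+I$, and
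$B_{X+I}=B_X+B_I$. So $\cF$ is in involution for the frozen bracket too.

Let $\nu$ be the number of independent coefficients of $\chi$ on a generic leaf.
Such a leaf has dimension $2p(p+d)$, by \cite{BlIsMaRa2006}. A generic level set of
$\chi$ is coisotropic, so $\omega$ has rank $2p(p+d)-2\nu$ on it. The level set is
invariant under $\fh$. By Proposition \ref{key}, this rank equals the dimension of
the adjoint orbit of $J$. That dimension is $\sum_am_a(m_a-1)$ when each $X_a$ has
simple spectrum.
\end{proof}

\begin{corollary}\label{geodesic}
Let $G$ be a connected Lie group with Lie algebra $(\Sym(n),[\cdot,\cdot]_N)$,
where $N$ is arbitrary. The geodesic flow of the left invariant metric $\tr(YZ)$ is
Liouville integrable on $T^*G$, with integrals that are polynomial in the momenta.
\end{corollary}

\begin{proof}
We use the standard argument. The generic leaves have codimension
$\iota=p+\frac12d(d+1)$. The entries of $X_{\ker}$ and the coefficients of $\det L$
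contain $\iota$ independent Casimir functions. Indeed, in block form relative to
$\im N\oplus\ker N$,
\[
\det L=\det X_{\ker}\,\det(S+\lambda\bar N),
\]
where $\bar N=N|_{\im N}$ and the Schur complement $S$ of $X_{\ker}$ is an
arbitrary element of $\Sym(2p)$.

So $\cF$, together with the entries of $X_{\ker}$, has generic rank
$p(p+d)+\iota$. Pull this family back by the two momentum maps of left and right
translation. The resulting functions are in involution, and the algebra they
generate contains the Hamiltonian. At a generic point, the cotangent spaces pulled
back by the two momentum maps meet in dimension $\iota$. The total rank is
therefore at least $2p(p+d)+\iota=\dim G$.
\end{proof}

\section{Polynomial Integrals}\label{Polynomial}

The Gram determinants are the only members of \eqref{family} that may fail to be
polynomial. We now show that when they are present, no other choice of integrals
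can be polynomial.

\begin{theorem}\label{sharp}
For a symplectic leaf $\cO$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] At most one of the minimal indices $\epsilon_1,\dots,\epsilon_r$ is
positive.
\item[{\rm(ii)}] There is a complete family of first integrals in involution on
$\cO$ consisting of restrictions of polynomials on $\Sym(n)$.
\item[{\rm(iii)}] There is such a family consisting of restrictions of $C^1$
functions on $\Sym(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then $g_k=1$ for $k<r$, and (ii) follows from Theorem \ref{main} and
Proposition \ref{momentum}. Clearly (ii) implies (iii).

Suppose that (i) fails. If $\epsilon_j=0$, then $Ne_j=0$ and $Xe_j=0$ on all of
$\cO$, and we may pass to the orthogonal complement of $e_j$. So we can assume that
$r\ge2$ and $\epsilon_1\ge1$. Then $\psi_1$ is unique, and $\psi_2$ is unique up to
adding a polynomial multiple of $\psi_1$. Hence the remainder $w(\lambda)$ of
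$\psi_1^*\psi_2$ on division by $g_1=\psi_1^*\psi_1$ depends only on $X$. Let
$\Phi$ be any coefficient of $g_1$ or of $w$. It is a polynomial in the
coefficients of $\Psi^*\Psi$.

\smallskip
\emph{Step 1: behavior of the trajectories.} Let $X(s)$ be a solution of \eqref{BI}
in $\cO$. It is bounded, because $\tr X^2$ is conserved. Since $\dot X=B_X(X)$, the
equation $\dot\Psi=-XN\Psi$ defines a normalized basis along it. From
$X\Psi=-\lambda N\Psi$ and $\Psi^*X=-\lambda\Psi^*N$ we get
\[
\frac d{ds}\Psi^*\Psi=\Psi^*(NX-XN)\Psi=0 .
\]
So $\Phi$ is a first integral. Evaluating $\Psi^*\Psi$ on the imaginary axis shows
that the coefficients of $\Psi$ stay bounded.

The coefficient $\psi_j'=\psi_{j,\epsilon_j-1}$ satisfies $N\psi_j'=-Xe_j$, and
therefore
\[
\frac d{ds}\,e_j^T\psi_j'=|Xe_j|^2 .
\]
Hence $\sum_j|Xe_j|^2$ is integrable on $[0,\infty)$. Along some sequence
$s_l\to\infty$, the pair $(X,\Psi)$ converges to a limit $(X_\infty,\Psi_\infty)$
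with $X_\infty e_j=0$ for all $j$.

The pencil $X_\infty+\lambda N$ has the same spectral polynomial as $L$, and it is
Hermitian on the imaginary axis. So it has corank $r$, and its kernel is spanned by
the $e_j$. The columns of $\Psi_\infty$ lie in this kernel, and consequently
$N\Psi(s_l)\to0$.

\smallskip
\emph{Step 2: every $C^1$ integral commutes with $\Phi$.} Along $B_X(Y)$ we may
take $\delta(\Psi^*\Psi)=\Psi^*(NY-YN)\Psi$. By \eqref{omega}, it follows that
$|v_\Phi|\le C|N\Psi|$ along the trajectory for some constant $C$, where the norm
is taken on coefficients. So $v_\Phi\to0$ along the sequence $s_l$.

Let $f\in C^1(\Sym(n))$ restrict to a first integral on $\cO$. Then $df(v_\Phi)$ is
constant along the trajectory, and $df$ is bounded there. Hence $df(v_\Phi)=0$. The
trajectory was arbitrary, so $f$ commutes with $\Phi$ on $\cO$.

If (iii) held, all the fields $v_\Phi$ would therefore lie, on a nonempty open set,
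in the Lagrangian subspace spanned by the Hamiltonian vector fields of the complete
family. The functions $\Phi$ would commute with one another on this set.

\smallskip
\emph{Step 3: the functions $\Phi$ do not commute.} Let $X$ be in general position.
Consider the field \eqref{field} with $A=\Pi_1$, which is a multiple of the
Hamiltonian vector field of $g_1(\mu)$. Let $\xi$ and $\rho$ be as in Section
\ref{Involution}, and put $\beta=\psi_1^*\psi_2/g_1$, so that
$\Pi_1\psi_2=\beta\psi_1$. Then
\[
\delta\psi_1=(\xi-\rho)\psi_1,\qquad
\delta\psi_2=\xi\psi_2-
\Big(\frac{\beta(\mu)}{\lambda-\mu}+\frac{\beta(-\mu)}{\lambda+\mu}\Big)\psi_1
\]
are polynomials satisfying \eqref{linearized}. They give $\delta g_1=0$ and, at any
zero $\lambda_0$ of $g_1$,
\[
(\delta w)(\lambda_0)=\rho(\lambda_0)\,w(\lambda_0)
=\frac{2\lambda_0}{\lambda_0^2-\mu^2}\,w(\lambda_0).
\]
Such a zero exists because $\epsilon_1\ge1$, and $\lambda_0\ne0$ because
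$g_1(0)>0$. Also $w(\lambda_0)\ne0$, because $g_2(\lambda_0)\ne0$. So
$\delta w\ne0$ at every point in general position. By Lemma \ref{general} and Step
2, statement (iii) is false.
\end{proof}

\begin{corollary}
The system \eqref{BI} is Liouville integrable by polynomials on every symplectic
leaf if and only if $\operatorname{rank}N\le2$ or $\dim\ker N\le1$.
\end{corollary}

\begin{proof}
We have $r\le d$ by (K1). We also have $\sum\epsilon_j\le p$, by (K3) and the
relation $N\cV\perp\cV$. So condition (i) holds on every leaf if $p\le1$ or
$d\le1$.

If $p\ge2$ and $d\ge2$, choose a $2p\times d$ matrix $A$ of rank two with
$A^T\bar N^{-1}A=0$. Relative to $\im N\oplus\ker N$, let
\[
X=\begin{bmatrix}0&A\\A^T&0\end{bmatrix},\qquad
\psi=\begin{bmatrix}-\bar N^{-1}Ae\\ \lambda e\end{bmatrix},\quad e\in\R^d .
\]
Then $L\psi=0$ for every $e$, so $r=d$. The constant solutions form the space
$\ker A$, of dimension $d-2$. Hence two minimal indices are positive on the leaf
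through $X$.
\end{proof}

\section{Conclusion and Future Work}\label{Conclusion}

Theorem \ref{main} settles the Liouville integrability of \eqref{BI} for all $N$
and all leaves, and Theorem \ref{sharp} identifies the leaves on which polynomial
integrals suffice. We have not described the level sets globally. They need not be
compact: Step 1 in the proof of Theorem \ref{sharp} exhibits trajectories that
accumulate outside their leaf. It would be interesting to relate these level sets
to generalized Prym varieties of the spectral curve, which may be singular or
nonreduced, and to compute the scattering map on the leaves with $\det L\equiv0$.

\end{document}
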